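\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bbm,tikz-cd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{unnumberedTheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\un}{\mathbbm{1}}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Mot}{\mathsf H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\h}{\mathfrak h}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\us}{\underline s}
\newcommand{\Hom}{\operatorname{Hom}}
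\newcommand{\gHom}{\underline{\operatorname{Hom}}}
\newcommand{\MT}{\operatorname{MTDer}}
\newcommand{\Hotb}{\operatorname{Hot^b}}
\newcommand{\Derb}{\operatorname{Der^b}}
\newcommand{\BS}{\operatorname{BS}}

\begin{document}
\title[Schubert Flags and Modular Category $\cO$]{Schubert Flags and the Motivic Description of Modular Category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a coefficient field of characteristic $p$. Eberhardt and Kelly identified stratified mixed Tate motives on a flag variety over $\Fp$ with the derived graded modular category $\cO$ of the Langlands dual group. We give a simpler proof of this theorem.

We observe that Bott--Samelson motives are iterated extensions of constant motives on closed unions of Bruhat cells. The cohomology of such a union is a cyclic module over the Chow ring of the flag variety. From this, one short induction gives both Soergel's Erweiterungssatz and the vanishing needed for formality.
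\end{abstract}
\maketitle

\section{Introduction}

\subsection{Mixed Sheaves}
Gradings on categories of representations often come from weights in geometry. Soergel and Wendt \cite{SW} obtained the grading on category $\cO$ from motives on the flag variety. Eberhardt and Kelly \cite{EK} did the same for coefficients in a field $\kk$ of characteristic $p$, by working over $\Fp$. Their main theorem is a motivic description of Soergel's modular category $\cO$. In this paper we reduce its geometric content to one distinguished triangle.

\subsection{Stratified Mixed Tate Motives}
Let $X/\Fp$ be a flag variety and $C$ its Chow ring with coefficients in $\kk$. Write $\tw1=(1)[2]$. A simple reflection $s$ gives a $\mathbb P^1$-bundle $\pi_s\colon X\to Y_s$ and a functor $\theta_s=\pi_s^*\pi_{s*}$. Bott--Samelson motives arise by applying these functors to the skyscraper $\delta$ at the base point. For a closed union $Z$ of Bruhat cells there is a triangle
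\[
\un_{Z^+}\longrightarrow\theta_s\un_Z\longrightarrow\un_{Z^-}\tw{-1}\xrightarrow{+1},
\]
where $Z^+$ is the union of the fibres of $\pi_s$ that meet $Z$, and $Z^-$ is the union of those contained in $Z$. Hence Bott--Samelson motives are iterated extensions of twists of such $\un_Z$. We call this a \emph{Schubert flag}.

To compare morphisms of motives with morphisms of their hypercohomology modules, we move all the $\theta_s$ into the source by adjunction. The flag then leaves only morphisms $\un_Z\to\delta$. Here both sides have dimension one, because $Z$ contains the base point and its cohomology is a cyclic $C$-module. The usual filtration by single cells would not do: an open cell of positive dimension contributes $0$ on one side and $\kk$ on the other. We obtain:

\begin{unnumberedTheorem}[Theorems \ref{thm:erw} and \ref{thm:flag}]
For every $p$, hypercohomology is fully faithful on Bott--Samelson motives and induces an equivalence
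\[
\MT_{(B)}(X,\kk)\xrightarrow{\sim}\Hotb(\cS),
\]
where $\cS$ is the category of graded Soergel modules over $C$.
\end{unnumberedTheorem}

\subsection{Representation Theory}
Soergel's description of the projective objects of modular category $\cO$ turns this into the theorem of Eberhardt and Kelly \cite[Theorem 5.4, Remark 5.5]{EK}.

\begin{unnumberedTheorem}[Theorem \ref{thm:main}]
Let $G/\kk$ be split, semisimple and simply connected, with Coxeter number smaller than $p$. Let $X^\vee/\Fp$ be the flag variety of the dual group. There is an equivalence
\[
\MT_{(B^\vee)}(X^\vee,\kk)\xrightarrow{\sim}\Derb(\cO^{\Z,ev}(G)).
\]
After forgetting the grading, it sends indecomposable parity motives of weight zero to indecomposable projectives, and the motives $j_{x*}\un$ of the cells to standard modules.
\end{unnumberedTheorem}

\subsection{Relation to other work}
\begin{enumerate}
\item We keep the plan of \cite{SW,EK}, which is to pass through Soergel modules by tilting. The proof in \cite{EK} glues a weight structure, develops parity motives following \cite{JMW}, and uses Bott--Samelson resolutions and Verdier duality. It quotes the Erweiterungssatz from \cite[Theorem 8.4]{SW}, which assumes a surjectivity and an injectivity statement along every stratum. None of these ingredients is needed here.

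\item The Erweiterungssatz is due to Soergel \cite{Soe90}, who used a dimension count in category $\cO$. Ginzburg \cite{Gin} gave a geometric proof by torus actions and induction over the strata. Modular versions are in \cite{Soe00,AR}. Eberhardt and Scholbach \cite{ES} obtain the equivalence with Soergel modules for more general coefficients, by comparing motives with parity sheaves on the complex flag variety and then quoting \cite{Soe00,AR}. We prove the Erweiterungssatz directly, with no torus action, comparison theorem or character formula.

\item The formula for $\Hyp\theta_s$ is Soergel's, and moving $\theta_s$ by adjunction is a standard device in his theory. Filtrations indexed by unions of Schubert varieties are familiar for $B$-modules, from the work of Polo and van der Kallen \cite{Pol,vdK}. Our contribution is Lemma \ref{lem:triangle} and its use in Theorem \ref{thm:erw}, for which we know no earlier source.

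\item We quote the same foundations as \cite{EK}: the six operations on motives, the theorem of Geisser and Levine, the tilting principle, Demazure's description of $C$, and the representation-theoretic part of \cite{Soe00}. No result of \cite{EK} is used. That paper also builds a Milnor $K$-theory model of the ambient categories, and treats perverse and parity motives on general stratified varieties. We do not reprove those results.
\end{enumerate}

\subsection{Outline}
Section \ref{sec:motives} lists what we need about motives. Section \ref{sec:flag} contains the main argument. Section \ref{sec:parity} identifies the parity motives, and Section \ref{sec:rep} passes to representations. The appendix recalls tilting.

\section{Motives and the six operations}\label{sec:motives}

Throughout, $\kk$ is a field of characteristic $p$ and schemes are quasi-projective over $\Fp$. Let $\Mot(S)$ be the category of modules, in the stable motivic homotopy category of $S$, over the pullback of the ring spectrum representing motivic cohomology with coefficients in $\kk$ \cite{Spi}. It is a $\kk$-linear monoidal stable $\infty$-category in which idempotents split. Morphisms and triangles refer to its homotopy category. We put $E\tw n=E(n)[2n]$ and call this a \emph{twist} of $E$.

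The following facts are in \cite{Ayo}, \cite[2.4.50, 7.2.18]{CD}, \cite{Spi} and \cite[Lecture 19]{MVW}. See \cite[\S2.2]{ES} for the $\infty$-categorical formulation.
\begin{enumerate}
\item[(M1)] There are adjoint pairs $(f^*,f_*)$ and $(f_!,f^!)$, compatible with composition and twists, and $f^*$ is monoidal. They satisfy the projection formula and the base change formulas $g^*f_!\cong f'_!g'^*$ and $g^!f_*\cong f'_*g'^!$. If $f$ is proper, then $f_!\cong f_*$. If $f$ is smooth of relative dimension $d$, then $f^!\cong f^*\tw d$.
\item[(M2)] A closed immersion $i$ with open complement $j$ gives localization triangles $j_!j^*\to\mathrm{id}\to i_*i^*$ and $i_*i^!\to\mathrm{id}\to j_*j^*$. In particular we may always pass to reduced schemes.
\item[(M3)] For $a\colon\A^d_S\to S$ the functor $a^*$ is fully faithful. Thus $a_*\un\cong\un$ and $a_!\un\cong\un\tw{-d}$.
\item[(M4)] Let $\pi$ be the projectivization of a vector bundle of rank two, and $c=c_1(\cO(1))$. Then $(1,c)\colon\un\oplus\un\tw{-1}\to\pi_*\un$ is an isomorphism.
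\item[(M5)] For smooth $S$, the group $\Hom(\un,\un(n)[m])$ is the motivic cohomology group $H^m(S,\kk(n))$. The ring $\bigoplus_n\Hom(\un,\un\tw n)$ is $CH^\bullet(S)\otimes\kk$, compatibly with pullback.
\end{enumerate}
We use nothing else about $\Mot$. In particular, the argument applies unchanged to the model of these categories given in \cite[\S2]{EK}.

\begin{lemma}\label{lem:point}
In $\Mot(\A^d)$, the space $\Hom(\un,\un(n)[m])$ is $\kk$ if $n=m=0$, and zero otherwise.
\end{lemma}
\begin{proof}
By (M3) we may take $d=0$. For a field $F$ of characteristic $p$, Geisser and Levine \cite{GL} show that $H^m(F,\Z/p(n))$ is $K_n^M(F)/p$ if $m=n\geq0$, and zero otherwise. Since $\Fp^\times$ is $p$-divisible, $K_n^M(\Fp)/p=0$ for $n>0$.
\end{proof}

So the finite sums of objects $\un(n)[m]$ form a triangulated subcategory $\MT(\A^d)$, equivalent as an additive category to finite-dimensional bigraded vector spaces. Call an object \emph{pure} if it is a finite sum of twists of $\un$. By the lemma, summands and extensions of pure objects are pure.

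\begin{definition}
For $S$ smooth and $E,F\in\Mot(S)$, put
\[
\gHom(E,F)=\bigoplus_{n\in\Z}\Hom(E,F\tw n),\qquad \Hyp E=\gHom(\un,E).
\]
The \emph{hypercohomology} $\Hyp E$ is a graded module over $\Hyp\un=CH^\bullet(S)\otimes\kk$, by precomposition. For graded modules, $\gHom$ denotes the sum of the spaces of homogeneous morphisms of all degrees.
\end{definition}

\section{Stratified mixed Tate motives on the flag variety}\label{sec:flag}

In this section we describe stratified mixed Tate motives by Soergel modules. The prime $p$ is arbitrary.

\subsection{Bott--Samelson motives}
Let $X$ be the flag variety of a semisimple group over $\Fp$, with Borel subgroup $B$ and Weyl group $W$. Let $j_w\colon X_w\to X$ be the Bruhat cells, so that $X_w\cong\A^{\ell(w)}$.

For a simple reflection $s$, let $\pi_s\colon X\to Y_s$ be the projection to the variety of minimal parabolics of type $s$. It is the projectivization of a bundle of rank two, since the line bundle of the corresponding fundamental weight has degree one on the fibres. If $w<ws$, then $\pi_s$ maps $X_w$ isomorphically onto a cell $Y_{s,w}$ of $Y_s$, and
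\begin{equation}\label{eq:cells}
\pi_s^{-1}(Y_{s,w})=X_w\sqcup X_{ws},\qquad X_{ws}\cong Y_{s,w}\times\A^1\text{ open and dense}.
\end{equation}
Write $C=\Hyp\un_X$ and $C_s=\Hyp\un_{Y_s}$. For a locally closed subset $i\colon Z\to X$ write $\un_Z=i_!\un$, and likewise on $Y_s$. Put $\delta=\un_{X_e}$, so that $\Hyp\delta=\kk$.

\begin{definition}
The category $\MT_{(B)}(X)$ of \emph{stratified mixed Tate motives} consists of the $E\in\Mot(X)$ with $j_w^*E\in\MT(X_w)$ for all $w$.

Put $\theta_s=\pi_s^*\pi_{s*}$. To a word $\us=(s_1,\dots,s_r)$ attach the \emph{Bott--Samelson motive} and the \emph{Bott--Samelson module}
\[
\BS(\us)=\theta_{s_r}\cdots\theta_{s_1}\delta,\qquad D(\us)=C\otimes_{C_{s_r}}\cdots\, C\otimes_{C_{s_1}}\kk.
\]
Let $\cB$ be the closure of the $\BS(\us)$ under twists, finite sums and summands. The category $\cS$ of \emph{graded Soergel modules} is the closure of the $D(\us)$ under grading shifts, finite sums and summands.
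\end{definition}

By (M2), the twists of the $\un_{X_w}$ generate $\MT_{(B)}(X)$ as a triangulated category.

\subsection{Schubert flags}
\begin{definition}
A motive on $X$ has a \emph{Schubert flag} if it is an iterated extension of objects $\un_Z\tw n$, where each $Z$ is a closed union of Bruhat cells.
\end{definition}

If $E$ has a Schubert flag, then every $j_w^*E$ is pure.

\begin{lemma}\label{lem:cyclic}
Let $Z$ be a closed union of cells. Then $\Hyp(\un_Z[m])=0$ for $m\neq0$, and restriction $C\to\Hyp\un_Z$ is surjective.
\end{lemma}
\begin{proof}
Since $X$ is proper, (M3) shows that the direct image of $\un_{X_w}$ on the point is $\un\tw{-\ell(w)}$. By Lemma \ref{lem:point}, $\Hyp(\un_{X_w}[m])=0$ for $m\ne0$. By (M2), the same holds for $\un_Z$ and $\un_{X\smallsetminus Z}$. Now apply $\Hyp$ to the triangle $\un_{X\smallsetminus Z}\to\un_X\to\un_Z$.
\end{proof}

Consequently $\Hyp$ takes a triangle of motives with Schubert flags to a short exact sequence of finite-dimensional $C$-modules.

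\begin{lemma}\label{lem:triangle}
Let $Z$ be a closed union of cells. Let $Z^+$ be the union of the fibres of $\pi_s$ meeting $Z$, and $Z^-$ the union of those contained in $Z$. Then $Z^+$ and $Z^-$ are closed unions of cells, and there is a distinguished triangle
\[
\un_{Z^+}\longrightarrow\theta_s\un_Z\longrightarrow\un_{Z^-}\tw{-1}\xrightarrow{+1}.
\]
In particular, $\theta_s$ preserves motives with a Schubert flag, and every $\BS(\us)$ has one.
\end{lemma}
\begin{proof}
The map $\pi=\pi_s$ is closed, open and $B$-equivariant. So $Z^+=\pi^{-1}\pi(Z)$ and $Z^-=X\smallsetminus\pi^{-1}\pi(X\smallsetminus Z)$ are closed and $B$-stable.

Let $q\colon Z\to\pi(Z)$ be the restriction of $\pi$, and let $K$ be the cone of the unit $\un\to q_*\un$. As $q$ is proper, the formation of $K$ commutes with base change.

Let $Y_{s,w}$, with $w<ws$, be a cell of $\pi(Z)$ outside $\pi(Z^-)$. By \eqref{eq:cells}, the closed set $Z$ cannot contain $X_{ws}$. Hence $q^{-1}(Y_{s,w})=X_w$. This maps isomorphically to $Y_{s,w}$, so $K$ vanishes on that cell. Over $\pi(Z^-)$, the map $q$ is the projective bundle $Z^-\to\pi(Z^-)$, so $K$ restricts to $\un\tw{-1}$ by (M4). By (M2) we obtain a triangle
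\[
\un_{\pi(Z)}\longrightarrow\pi_*\un_Z\longrightarrow\un_{\pi(Z^-)}\tw{-1}\xrightarrow{+1}
\]
on $Y_s$. Apply $\pi^*$.
\end{proof}

\subsection{Erweiterungssatz}
Call a pair $(E,F)$ of motives on $X$ \emph{good} if $\gHom(E,F[m])=0$ for all $m\neq0$ and the map
\[
\Hyp\colon\gHom(E,F)\longrightarrow\gHom_C(\Hyp E,\Hyp F)
\]
is bijective. This property passes to twists, finite sums and summands in either variable.

\begin{lemma}\label{lem:adj}
For all $E,F\in\Mot(X)$ we have $\Hyp\theta_sE\cong C\otimes_{C_s}\Hyp E$. The pair $(\theta_sE,F)$ is good if and only if $(E,\theta_sF)$ is good.
\end{lemma}
\begin{proof}
Let $\pi=\pi_s$ and $N\in\Mot(Y_s)$. By adjunction, $\Hyp\pi_*E=\Hyp E$ as $C_s$-modules. By (M4) and the projection formula, $C=C_s\oplus C_sc$ and $\pi_*\pi^*N=N\oplus N\tw{-1}$. So the $C$-linear map
\[
C\otimes_{C_s}\Hyp N\longrightarrow\Hyp\pi^*N,\qquad a\otimes x\mapsto a\,\pi^*x,
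\]
is bijective. This gives the first claim. The map
\[
\Hyp\pi^!N=\gHom(\pi_*\un,N)\xrightarrow{\ \Hyp\ }\gHom_{C_s}(C,\Hyp N)
\]
is also bijective, because $\pi_*\un$ is a sum of twists of $\un$. If $\varepsilon\colon\pi_*\pi^!N\to N$ is the counit, this map sends $y$ to $a\mapsto(\Hyp\varepsilon)(ay)$. In particular it is $C$-linear.

Under these identifications, $\Hyp$ takes the unit $N\to\pi_*\pi^*N$ to $x\mapsto1\otimes x$, and takes $\varepsilon$ to evaluation at $1$. Hence it carries the adjunctions
\[
\gHom(\pi^*\pi_*E,F)\cong\gHom(\pi_*E,\pi_*F)\cong\gHom(E,\pi^!\pi_*F)
\]
to the adjunctions
\[
\gHom_C(C\otimes_{C_s}\Hyp E,\Hyp F)\cong\gHom_{C_s}(\Hyp E,\Hyp F)\cong\gHom_C(\Hyp E,\gHom_{C_s}(C,\Hyp F)).
\]
The first line also holds with $F[m]$ in place of $F$. Since $\pi^!\pi_*=\theta_s\tw1$, the second claim follows.
\end{proof}

\begin{theorem}[Erweiterungssatz]\label{thm:erw}
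If $E$ has a Schubert flag, then $(E,\BS(\us))$ is good for every word $\us$. Consequently $\Hyp\colon\cB\to\cS$ is an equivalence, and $\Hom(E,F[m])=0$ for $E,F\in\cB$ and $m\neq0$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:triangle} and \ref{lem:adj} and induction on the length of $\us$, it suffices to show that $(E,\delta)$ is good whenever $E$ has a Schubert flag.

First let $E=\un_Z$ with $Z$ nonempty. Then $Z$ contains the point $X_e$, so $\gHom(\un_Z,\delta[m])=\gHom(\un,\un[m])$, computed on that point. This vanishes for $m\neq0$. For $m=0$ it is spanned by the restriction $r\colon\un_Z\to\delta$. The module $\Hyp\un_Z$ is cyclic by Lemma \ref{lem:cyclic}, so $\gHom_C(\Hyp\un_Z,\kk)$ has dimension at most one. It contains $\Hyp r$, which sends $1$ to $1$. Thus $(\un_Z,\delta)$ is good.

Next let $E'\to E\to E''$ be a triangle of motives with Schubert flags, such that $(E',\delta)$ and $(E'',\delta)$ are good. The vanishing for $m\neq0$ passes to $E$, and we get a diagram with exact rows
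\[
\begin{tikzcd}[column sep=small]
0\rar&\gHom(E'',\delta)\rar\dar{\wr}&\gHom(E,\delta)\rar\dar&\gHom(E',\delta)\rar\dar{\wr}&0\\
0\rar&\gHom_C(\Hyp E'',\kk)\rar&\gHom_C(\Hyp E,\kk)\rar&\gHom_C(\Hyp E',\kk).
\end{tikzcd}
\]
The middle arrow is bijective by the snake lemma. This proves the first statement.

It follows that all pairs in $\cB$ are good. Finally, $\Hyp\BS(\us)\cong D(\us)$ by Lemma \ref{lem:adj}, and idempotents split in $\cB$. So $\Hyp\colon\cB\to\cS$ is essentially surjective.
\end{proof}

\subsection{Tilting}
Fix a reduced word $\underline w$ for each $w\in W$.

\begin{lemma}\label{lem:generate}
The motive $\BS(\underline w)$ has an indecomposable summand $E_w$ which vanishes outside $\overline X_w$ and satisfies $j_w^*E_w\cong\un$. The twists of the $E_w$ generate $\MT_{(B)}(X)$ as a triangulated category.
\end{lemma}
\begin{proof}
Suppose that $E$ vanishes outside $\overline X_w$, that $j_w^*E\cong\un$, and that $w<ws$. By base change and \eqref{eq:cells}, $\pi_{s*}E$ vanishes outside $\overline Y_{s,w}$ and restricts to $\un$ on $Y_{s,w}$. So $\theta_sE$ vanishes outside $\overline X_{ws}$ and restricts to $\un$ on $X_{ws}$. By induction, $\BS(\underline w)$ has the two required properties. By Theorem \ref{thm:erw} it is a finite sum of indecomposables. Exactly one of them is nonzero on $X_w$, and we call it $E_w$.

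Every $j_y^*E_w$ is pure, being a summand of $j_y^*\BS(\underline w)$. So the cone of $\un_{X_w}\to E_w$ is an iterated extension of twists of the $\un_{X_y}$ with $y<w$. By induction on $w$, the twists of the $E_w$ generate all twists of the $\un_{X_w}$.
\end{proof}

\begin{theorem}\label{thm:flag}
There are equivalences of triangulated categories
\[
\MT_{(B)}(X)\xleftarrow{\ \sim\ }\Hotb(\cB)\xrightarrow[\Hyp]{\ \sim\ }\Hotb(\cS).
\]
The first extends the inclusion of $\cB$. Under them, $\tw1$ corresponds to the grading shift.
\end{theorem}
\begin{proof}
The category $\cB$ lies in $\MT_{(B)}(X)$ by Lemma \ref{lem:triangle}, and generates it by Lemma \ref{lem:generate}. Apply Theorem \ref{thm:erw} and Lemma \ref{lem:tilting}.
\end{proof}

\section{Parity motives and costandard objects}\label{sec:parity}

This section is not needed for the equivalence itself. It describes the motives that will correspond to projective and standard modules.

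We use the terminology of \cite{EK}. A motive $E\in\MT_{(B)}(X)$ is \emph{pointwise pure} if all $j_w^*E$ and $j_w^!E$ are pure. It has \emph{weight zero} if each $j_w^*E$ is a finite sum of objects $\un\tw n[m]$ with $m\le0$, and each $j_w^!E$ is such a sum with $m\geq0$. It is \emph{even} if all these restrictions involve only even shifts, and \emph{parity} if it has the form $E'\oplus E''[1]$ with $E',E''$ even. A pointwise pure motive is evidently a parity motive of weight zero.

\begin{proposition}\label{prop:pure}
The objects of $\cB$ are pointwise pure. Conversely, every motive of weight zero lies in $\cB$.
\end{proposition}
\begin{proof}
The $*$-restrictions are pure by Lemma \ref{lem:triangle}. The $!$-restrictions of $\delta$ are pure, so it remains to show that $\theta_s$ preserves this property. Suppose that all $j_y^!F$ are pure, and let $w<ws$. Write $\iota\colon Y_{s,w}\to Y_s$ for the inclusion, and $q_y\colon X_y\to Y_{s,w}$ for the projection, where $y\in\{w,ws\}$. Base change and (M2) give a triangle
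\[
q_{w*}j_w^!F\longrightarrow\iota^!\pi_{s*}F\longrightarrow q_{ws*}j_{ws}^!F\xrightarrow{+1}.
\]
The outer terms are pure by (M3), so the middle term is pure. Since $q_y$ is smooth, $j_y^!\theta_sF\cong q_y^!\iota^!\pi_{s*}F\tw{-1}$ is pure too.

Now let $E\ne0$ have weight zero. By (M2), it is an iterated extension of the $j_{w!}j_w^*E$, and also of the $j_{w*}j_w^!E$. So the first part and Lemma \ref{lem:point} give
\[
\Hom(E,F[m])=0=\Hom(F,E[m])\qquad\text{for }F\in\cB,\ m>0.
\]
Represent $E$ by a complex $E^a\to\dots\to E^b$ in $\cB$ with $b-a$ minimal. If $b>0$, the canonical map $E^b\to E[b]$ is null-homotopic. The last differential is then split surjective, contradicting minimality. Dually, $a<0$ is impossible. Hence $E\in\cB$.
\end{proof}

\begin{corollary}\label{cor:costandard}
Each $j_{w*}\un$ lies in $\MT_{(B)}(X)$. There is a triangle $K\to E_w\to j_{w*}\un$ in which $K$ lies in the triangulated category generated by the twists of the $E_y$ with $y<w$.
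\end{corollary}
\begin{proof}
Take the localization triangle of $E_w$ for the open subset $X_w\subset\overline X_w$. Its first term $K$ is an iterated extension of the $j_{y*}j_y^!E_w$ with $y<w$. By Proposition \ref{prop:pure}, these are sums of twists of the $j_{y*}\un$. Both claims follow by induction on $w$.
\end{proof}

\section{Representation Theory}\label{sec:rep}

We now combine Theorem \ref{thm:flag} with two theorems of Soergel and Demazure.

\subsection{Modular Category $\cO$}
Let $G/\kk$ be split, semisimple and simply connected, with maximal torus $T$ and Weyl group $W$. Assume that $p$ exceeds the Coxeter number. Let $\rho$ be the half sum of the positive roots. Consider the finite-dimensional $G$-modules whose composition factors $L(\lambda)$ all satisfy $\lambda\uparrow p\rho$ in the linkage order. The category $\cO=\cO(G)$ is the quotient of their category by the modules having no factor $L((p-1)\rho+x\rho)$ with $x\in W$.

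Let $L_x$ and $M_x$ be the images in $\cO$ of the simple module and the Weyl module of highest weight $(p-1)\rho+x\rho$. Put $\h=\operatorname{Lie}T$ and $R=\operatorname{S}(\h)/(\operatorname{S}(\h)^W_+)$.

\begin{theorem}[{Soergel \cite[\S2, Theorems 2.6.1, 2.8.1, 2.8.2]{Soe00}; see also \cite[\S2.6]{AR}}]\label{thm:soergel}\leavevmode
\begin{enumerate}
\item The category $\cO$ is a highest weight category for the opposite of the Bruhat order. In particular, it has finite global dimension, and $M_x$ has only composition factors $L_y$ with $y\geq x$. The projective cover $P_x$ of $L_x$ surjects onto $M_x$, with kernel filtered by modules $M_y$ with $y<x$.
\item There is an equivalence $\V$ from the projective objects of $\cO$ to the category of summands of finite sums of the ungraded modules $R\otimes_{R^{s_r}}\cdots R\otimes_{R^{s_1}}\kk$. If $x=s_1\cdots s_r$ is reduced, this module is the sum of $\V P_x$ and of copies of the $\V P_y$ with $y<x$.
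\end{enumerate}
\end{theorem}

Let $X^\vee=G^\vee/B^\vee$ be the flag variety of the dual group over $\Fp$, and apply Sections \ref{sec:flag} and \ref{sec:parity} to it. The character lattice of $T^\vee$, tensored with $\kk$, is $\h$. Our bound on $p$ makes the torsion index of $G^\vee$ invertible in $\kk$, so the following applies.

\begin{theorem}[Demazure \cite{Dem73,Dem74}]
First Chern classes induce a graded isomorphism $R\cong C$, with $\h$ in degree one. Up to sign, it identifies the divided difference operator $\partial_s$ with push-pull along $\pi_s$ on Chow groups.
\end{theorem}

Since $p$ is odd, the image of $\partial_s$ is $R^s$. The image of push-pull is $C_s$, because $\pi_s$ is a projective bundle. So $R^s=C_s$, and the modules in Theorem \ref{thm:soergel}(2) are the $D(\us)$ with their grading forgotten.

Put $D=\bigoplus_{x\in W}D(\underline x)$ and $A=\gHom_C(D,D)$. By Theorem \ref{thm:soergel}, $D$ corresponds to a projective generator, so $\cO$ is equivalent to the category of finite-dimensional right $A$-modules. The \emph{evenly graded modular category} $\cO^{\Z,ev}$ is the category of finite-dimensional graded right $A$-modules. (The name refers to the convention in which all our degrees are doubled.)

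For $M\in\cS$, Theorem \ref{thm:soergel}(2) writes $\mathrm{id}_M$ as a sum of maps factoring through $D$. Taking components of degree zero shows that $M$ is a summand of a sum of shifts of $D$. So $\gHom_C(D,-)$ identifies $\cS$ with the projective objects of $\cO^{\Z,ev}$. As $A$ has finite global dimension,
\begin{equation}\label{eq:graded}
\Hotb(\cS)\cong\Derb(\cO^{\Z,ev}).
\end{equation}

\begin{theorem}\label{thm:main}
There is an equivalence of triangulated categories
\[
\MT_{(B^\vee)}(X^\vee,\kk)\xrightarrow{\ \sim\ }\Derb(\cO^{\Z,ev}).
\]
Let $v$ be its composite with the forgetful functor to $\Derb(\cO)$. Then:
\begin{enumerate}
\item There is a natural isomorphism $v\cong v\circ(1)[2]$.
\item For all $E$ and $F$, it induces $\bigoplus_{n\in\Z}\Hom(E,F(n)[2n])\cong\Hom(vE,vF)$.
\item The motive $E_x$ is an indecomposable pointwise pure parity motive of weight zero, with $j_x^*E_x\cong\un$ and $vE_x\cong P_x$.
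\item We have $v(j_{x*}\un)\cong M_x$.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence is the composite of Theorem \ref{thm:flag} and \eqref{eq:graded}. Under it, $v$ forgets the grading on a complex of Soergel modules and then applies $\V^{-1}$. This gives (1). For bounded complexes of finite-dimensional graded modules, the ungraded Hom complex is the sum of its homogeneous components. This gives (2).

For (3), Lemma \ref{lem:generate} and Proposition \ref{prop:pure} leave only $vE_x\cong P_x$ to prove. We use induction on $x$. A finite-dimensional indecomposable graded $C$-module stays indecomposable when its grading is forgotten \cite[\S3]{GG}. Since $\Hyp E_x$ is a summand of $D(\underline x)$, Theorem \ref{thm:soergel}(2) gives $vE_x\cong P_y$ for some $y\le x$. Suppose that $y<x$, so that $vE_x\cong vE_y$ by induction. By (2), the identity of $E_x$ is then a sum of maps factoring through twists of $E_y$. This is impossible, because $j_x^*E_y=0$ and $j_x^*E_x\neq0$.

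For (4), let $\mathcal D\subset\Derb(\cO)$ be the triangulated subcategory generated by the $P_y$ with $y<x$. Let $\mathcal D^\perp$ consist of the objects receiving no nonzero morphism from $\mathcal D$. By Theorem \ref{thm:soergel}(1) and induction, $\mathcal D$ contains the $M_y$ with $y<x$. Hence it contains the kernel $K'$ of $P_x\to M_x$. Moreover $M_x\in\mathcal D^\perp$, since $M_x$ has no factor $L_y$ with $y<x$.

On the geometric side, $\gHom(E_y,j_{x*}\un[m])=0$ for $y<x$ and all $m$, since $j_x^*E_y=0$. So $v(j_{x*}\un)\in\mathcal D^\perp$ by (2) and (3). With Corollary \ref{cor:costandard} we now have two triangles
\[
K'\to P_x\to M_x\xrightarrow{+1}\qquad\text{and}\qquad vK\to P_x\to v(j_{x*}\un)\xrightarrow{+1}.
\]
Each has its first term in $\mathcal D$ and its third in $\mathcal D^\perp$. Both third terms therefore corepresent $\Hom(P_x,-)$ on $\mathcal D^\perp$, so they are isomorphic.
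\end{proof}

\begin{remark}
Statement (4) is printed in \cite{EK} for the perverse normalization $\nabla_x=j_{x*}\un[\ell(x)]$. Once $v$ is normalized by (3), the precise formula for that object is $v(\nabla_x)\cong M_x[\ell(x)]$.
\end{remark}

\appendix
\section{Rappels: Tilting}

The following principle goes back to Rickard \cite{Ric} and Keller \cite{Kel}. We include the compatibility with twists.

\begin{lemma}\label{lem:tilting}
Let $\cB$ be an essentially small full additive subcategory of a stable $\infty$-category $\mathcal T$. Suppose that $\Hom(E,F[m])=0$ for $E,F\in\cB$ and $m\neq0$. Then the inclusion extends to an equivalence from $\Hotb(\cB)$ to the triangulated subcategory generated by $\cB$. This equivalence commutes with every autoequivalence of $\mathcal T$ that preserves $\cB$.
\end{lemma}
\begin{proof}
The vanishing for $m<0$ says that mapping spaces in $\cB$ are discrete, so $\cB$ is an ordinary additive category. For such a category, restriction is an equivalence from exact functors $\Hotb(\cB)\to\mathcal T$ to additive functors $\cB\to\mathcal T$ \cite[Theorem 7.4.9]{BCKW}. Here $\Hotb(\cB)$ carries its usual $\infty$-categorical structure. This provides the extension and, by uniqueness, the compatibility with autoequivalences.

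The extension is bijective on $\Hom(E,F[m])$ for $E,F\in\cB$ and all $m$. By the five lemma and induction on the lengths of complexes, it is fully faithful. Its image is then the triangulated subcategory generated by $\cB$.
\end{proof}

\end{document}
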